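\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\pr}{pr}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCt}{\widetilde{\mathcal{C}}}
\newcommand{\Ct}{{\widetilde{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
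\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\PH}{\operatorname{PH}}

\title{The Prym--Hitchin Connection by Restriction to a Fixed Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baier, Bolognesi, Martens and Pauly
that the Prym--Hitchin connection exists, is unique and is projectively flat.
Its heat operators are obtained from Hitchin's by restricting a quadratic
Hamiltonian to the fixed locus of an involution. The Prym--Hitchin integrable
system is not used.
\end{abstract}

\maketitle

\section{Introduction}

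The heat equation for theta functions can be read as a flat projective
connection over the moduli of polarized abelian varieties \cite{Wel}. Hitchin
\cite{Hit} found its non-abelian counterpart, in which the abelian variety is
replaced by the moduli space $\cM$ of stable bundles of rank $r$ and trivial
determinant on a curve. If the curve has a fixed-point free involution
$\sigma$, the bundles with $E\cong\sigma^*E^\vee$ give rise to a higher-rank
Prym variety $\cN$, studied by Zelaci \cite{Zel17,Zel19,Zel22}. Baier,
Bolognesi, Martens and Pauly proved that the theta functions on $\cN$ also
carry a flat projective connection, determined by an explicit symbol
\cite[Theorems 5.1.2 and 5.2.2]{BBMP24}. They applied it to level-rank
duality, and to the $\SL_2$ Hitchin connection at level four \cite{BBMP25}.

Their proof checks the cohomological criteria of Hitchin and of van Geemen and
de Jong \cite{GJ}. These ask for the vanishing of $H^1(\cN,\cO)$ and
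$H^0(\cN,T)$, and for the injectivity of a cup product
$H^0(\cN,\Sym^2T)\to H^1(\cN,T)$. The three statements are derived in
\cite[\S4]{BBMP24} from the Prym--Hitchin system, by way of codimension
estimates for anti-invariant Higgs bundles and Prym varieties of smooth and
nodal spectral curves. (For the first, an argument through the Picard group of
the stack is also indicated there.) Another route to the heat operators, in
\cite[\S6]{BBMP24}, goes through uniformization and the twisted
Segal--Sugawara construction of \cite{Dam}.

The purpose of this paper is to give a simpler proof of the same result
(Theorems \ref{existence} and \ref{flat}). A second-order operator cannot be
restricted to a subvariety, but a function can. We show that Hitchin's heat
operators, at all levels at once, are encoded by quadratic functions on the
cotangent bundle of a $\GG_m$-bundle over $\cM$. We restrict these functions
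to the fixed locus of $\sigma$ and turn them back into operators by a
canonical formula, so there is no obstruction group to compute. Restriction
preserves Poisson brackets, and the operators are self-adjoint. This forces
the curvature to have order at most one. Of the three statements above only
$H^0(\cN,T)=0$ is then needed, and it follows by pushing one vector bundle
down the two legs of a Hecke correspondence.

The tools are not new. The correspondence between symbols and self-adjoint
second-order operators on densities of all weights is due to Khudaverdian and
Voronov \cite{KV04,KV13}, following Duval and Ovsienko \cite{DO}. Section
\ref{quantization} is a version of it for families. The use of Hecke
correspondences to compute the cohomology of the adjoint bundle is due to
Narasimhan and Ramanan \cite{NR}; see Balaji and Pandey \cite{BP} for stacks
of principal bundles. Hamiltonian descriptions of the classical limit of
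Hitchin's connection appear in \cite{Fal,BF}, and in a K\"ahler setting
projective flatness is reduced to the vanishing of a vector field in
\cite{AG}. From \cite{BBMP24} we take the idea of projecting the symbol from
$\cM$ to $\cN$, and the computation of the canonical bundle, which we reprove.
What we add is that the whole heat operator, together with its commutation
relations, can be carried over to the fixed locus.

We work over $\CC$, with unramified covers, as in \cite{BBMP24}. The proof
covers the $\sigma$-symmetric and $\sigma$-alternating cases for all $r\geq2$
and every genus $g\geq2$ of the quotient curve, with the usual exception
$g=r=2$. (The Higgs bundle estimates of \cite[\S4.2]{BBMP24} assume
$g,r\geq3$.) We quote two pieces of background, both of which also precede
\cite{BBMP24}: Hitchin's theorem for ordinary vector bundles, including its
uniqueness and flatness assertions (Theorem \ref{hitchin}), and the basic
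properties of the moduli of anti-invariant bundles (Section \ref{setup}). No
result proved in \cite{BBMP24} is assumed, and we do not revisit the
applications given there.

Section \ref{hamiltonians} sets up the dictionary between heat operators and
quadratic Hamiltonians. Section \ref{pryms} treats the non-stable locus and
the canonical bundle of higher-rank Prym varieties, and Section \ref{hecke}
their vector fields. The connection is constructed, and shown to be flat, in
Section \ref{connection}.

\section{Connections from quadratic Hamiltonians}\label{hamiltonians}

In this section $S$ is a smooth connected affine variety with \'etale
coordinates $t_1,\dots,t_n$ and dual vector fields
$\partial_1,\dots,\partial_n$. Throughout the paper, projections to $S$ are
denoted by $\pi$. We view sections of $\Sym^dT$ as functions on the cotangent
bundle. The Poisson bracket is normalized by $\{\xi,f\}=\xi(f)$ for a vector
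field $\xi$ and a function $f$, so that the symbol of a commutator is the
bracket of the symbols.

\subsection{Heat operators}
Let $\pi:Y\to S$ be smooth and surjective with connected fibres, and let $L$
be a line bundle on $Y$. We write $\cD^{(d)}_{Y/S}(L)$ for the sheaf of
differential operators on $L$ of order at most $d$ that are vertical, i.e.\
commute with the $t_l$. A \emph{heat operator for $\partial_i$} is a
differential operator $D_i$ on $L$ of order at most two such that
\[
[D_i,t_l]=\delta_{il}\qquad(1\leq l\leq n).
\]
Locally $D_i$ is the sum of a first-order operator lifting $\partial_i$ and a
section of $\cD^{(2)}_{Y/S}(L)$. Its second-order symbol therefore lies in
$\Sym^2T_{Y/S}$.

A \emph{projective heat operator} in the sense of \cite[\S2.3]{GJ} amounts to
a collection $D_1,\dots,D_n$ of such operators, each taken modulo $\cO_S$. Its
symbol is the $\cO_S$-linear map $T_S\to\pi_*\Sym^2T_{Y/S}$ sending
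$\partial_i$ to the symbol of $D_i$. It induces the projective connection
$\nabla_{\partial_i}=D_i$ on $\pi_*L$. This connection is flat if and only if
each $[D_i,D_j]$ acts on $\pi_*L$ as multiplication by a function on $S$.

\subsection{Hitchin's connection}
Consider a family of smooth projective curves of genus at least three over
$S$, with Kodaira--Spencer map $\kappa$. Let $\cM\to S$ be the relative moduli
space of stable bundles of rank $r\geq2$ with trivial determinant. A relative
cotangent vector at $E$ is a trace-free Higgs field $\Phi$ on $E$. The Hitchin
symbol $\rho^{\Hit}$ sends a first-order deformation $v$ of the curve to the
quadratic form $\Phi\mapsto\langle v,\tr\Phi^2\rangle$, with the normalization
of \cite{BBMP23}. The normalizing constant plays no role below.

\begin{theorem}\label{hitchin} In this setting the following hold.
\begin{enumerate}[(a)]
\item \textup{(\cite{DN})} The relative Picard group of $\cM$ is infinite
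cyclic, with a relatively ample generator $\cL$. Locally on $S$ one has
$K_{\cM/S}\cong\cL^{-2r}$.
\item \textup{(\cite{Hit,BBMP23})} One has $\pi_*\cO_\cM=\cO_S$ and
$\pi_*T_{\cM/S}=0$.
\item \textup{(\cite[Theorems 3.6 and 4.9]{Hit},
\cite[Theorems 4.8.1 and 4.8.2]{BBMP23})} For each $\ell\geq1$ there is a
unique projective heat operator on $\cL^\ell$ with symbol
$\frac1{r+\ell}\,\rho^{\Hit}\circ\kappa$. The induced projective connection on
$\pi_*\cL^\ell$ is flat.
\end{enumerate}
\end{theorem}

\subsection{Quantization}\label{quantization}
Return to $\pi:Y\to S$ and $L$, and assume that for some integer $r\geq1$
\begin{equation}\label{torsion}
K_{Y/S}\otimes L^{2r}\quad\text{is a torsion line bundle.}
\end{equation}
Let $X$ be the complement of the zero section in $L^{-1}$, and let $e$ be the
Euler vector field of the $\GG_m$-action on $X$. Sections of $L^k$ are the
functions $f$ on $X$ with $e(f)=kf$. The invariant vector fields on $X$ form
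the Atiyah algebroid
\[
0\longrightarrow\cO_Y\,e\longrightarrow\cA\longrightarrow T_Y\longrightarrow0,
\]
and we let $\cA_{Y/S}$ be the preimage of $T_{Y/S}$. A section $H$ of
$\Sym^2\cA$ is a $\GG_m$-invariant, fibrewise quadratic function on
$T^\vee X$. We write $\overline H$ for its image in $\Sym^2T_Y$.

Fix a trivialization of a power of $K_{Y/S}\otimes L^{2r}$. \'Etale-locally it
has a root $\nu\otimes w^{2r}$, where $\nu$ is a relative volume form and $w$
is a frame of $L$. The volume form
\[
\Omega=w^{2r}\,\nu\wedge dt_1\wedge\dots\wedge dt_n\wedge\frac{dw}{w}
\]
on $X$ is well defined up to a root of unity, and $\GG_m$ rescales it by
constants. Hence the divergence with respect to $\Omega$ is globally defined
and $\GG_m$-equivariant. So is the formal adjoint, the anti-involution of
$\cD_X$ given on functions and vector fields by $f^\dagger=f$ and
$\xi^\dagger=-\xi-\Div\xi$. Since $\Div e=2r$, the operator $e+r$ is
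skew-adjoint. The adjoint multiplies symbols of order $d$ by $(-1)^d$, so for
non-zero operators
\begin{equation}\label{parity}
\text{self-adjoint implies even order, and skew-adjoint implies odd order.}
\end{equation}

\begin{lemma}[{cf.\ \cite[\S2.3]{KV04}}]
For each local section $H$ of $\Sym^2\cA$ there is a unique self-adjoint
operator $Q(H)$ on $X$, of order at most two, that has second-order symbol $H$
and kills the constants. It is $\GG_m$-invariant.
\end{lemma}
\begin{proof}
By \eqref{parity}, two such operators differ by a function. This function
kills $1$, so it is zero. Uniqueness gives invariance and makes existence a
local question. For $H=\xi\eta$ with $\xi,\eta\in\cA$, take
$Q(H)=-\frac12(\xi^\dagger\eta+\eta^\dagger\xi)$.
\end{proof}

Thus $Q(H)$ acts on each $L^k$, by an operator $Q_k(H)$ of order at most two
with symbol $\overline H$.

\begin{definition}
A \emph{Hamiltonian for $\partial_i$} is a section $H$ of $\Sym^2\cA$ such
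that $\{H,t_l\}=\delta_{il}\,e$ for all $l$.
\end{definition}

\begin{proposition}\label{dictionary} Assume \eqref{torsion}.
\begin{enumerate}[(a)]
\item If $H$ is a Hamiltonian for $\partial_i$ and $k\neq-r$, then
$\frac1{r+k}Q_k(H)$ is a heat operator for $\partial_i$ on $L^k$, with symbol
$\frac1{r+k}\overline H$.
\item Every heat operator for $\partial_i$ on $L$ equals $\frac1{r+1}Q_1(H)$
for a unique Hamiltonian $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The operators $[Q(H),t_l]$ and $\delta_{il}(e+r)$ are skew-adjoint, have
order at most one, and have the same first-order symbol. By \eqref{parity}
they are equal.

(b) Hamiltonians exist locally on $Y$: take $e\xi$, with $\xi\in\cA$ lifting
$\partial_i$. They form a torsor under the sheaf $\Sym^2\cA_{Y/S}$, while heat
operators form a torsor under $\cD^{(2)}_{Y/S}(L)$. So it suffices to show
that the $\CC$-linear map of sheaves
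\[
Q_1:\Sym^2\cA_{Y/S}\longrightarrow\cD^{(2)}_{Y/S}(L)
\]
is an isomorphism. For $\xi\in\cA$ and $f\in\cO_Y$, the formula for $Q$ gives
\[
Q(e\xi)=(e+r)\xi+\tfrac12(\Div\xi)\,e,\qquad Q(fe^2)=f\,e(e+2r).
\]
Hence $Q_1$ takes the filtration
$\cO_Ye^2\subset e\cA_{Y/S}\subset\Sym^2\cA_{Y/S}$ into the filtration by
order. On the graded pieces $\cO_Y$, $T_{Y/S}$ and $\Sym^2T_{Y/S}$ it is
multiplication by $1+2r$, $1+r$ and $1$ respectively.
\end{proof}

\subsection{Curvature}
Keep the assumption \eqref{torsion}. Let $H_i$ and $H_j$ be Hamiltonians for
$\partial_i$ and $\partial_j$, and put $R=[Q(H_i),Q(H_j)]$. This operator is
invariant and skew-adjoint. It has order at most three, with third-order
symbol $\{H_i,H_j\}$.

\begin{proposition}\label{curvature} With this notation:
\begin{enumerate}[(a)]
\item Suppose that $L$ is ample, and that for every $\ell\geq1$ the operator
$R$ acts on $H^0(Y,L^\ell)$ as a function $c_\ell\in\cO(S)$. Then
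$\{H_i,H_j\}=c\,e^3$ for some $c\in\cO(S)$.
\item Suppose that $\{H_i,H_j\}=c\,e^3$ with $c\in\cO(S)$. Then for every $k$
the operator $R$ acts on $L^k$ as a section of $\cD^{(1)}_{Y/S}(L^k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose $\ell$ with $L^\ell$ very ample, and view $f\in H^0(Y,L^\ell)$ as a
function on $X$. The operator $[[[R,f],f],f]$ is multiplication by
$6\{H_i,H_j\}(df)$. Applying it to $1$, and using $R(1)=0$, we get
\[
6\{H_i,H_j\}(df)=R(f^3)-3fR(f^2)+3f^2R(f)=(c_{3\ell}-3c_{2\ell}+3c_\ell)f^3 .
\]
Since $e(df)=\ell f$, the functions $\{H_i,H_j\}$ and $c\,e^3$ agree on $df$
for $c=(c_{3\ell}-3c_{2\ell}+3c_\ell)/6\ell^3$. The global sections of
$L^\ell$ generate its $1$-jets, so every covector at every point of $X$ is the
value of some $df$.

(b) The operator $R-c(e+r)^3$ is skew-adjoint of order at most two. By
\eqref{parity} it has order at most one. On $L^k$ the term $c(e+r)^3$ is the
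function $c(k+r)^3$, so $R$ has order at most one there. Finally
$[Q_k(H_i),t_l]$ and $[Q_k(H_j),t_l]$ are constants, so $R$ commutes with
$t_l$ by the Jacobi identity.
\end{proof}

\subsection{Fixed loci}
Let $\sigma$ be an involution of a smooth variety $X$, and let
$u:X'\to X^\sigma$ be an \'etale map to its fixed locus, which is smooth. Then
$T_{X'}$ is the invariant summand of $u^*T_X$. So each covector on $X'$
extends uniquely to a $\sigma$-invariant covector on $X$. This defines a map
$J:T^\vee X'\to T^\vee X$, for which we recall a standard fact.

\begin{lemma}\label{fixed}
If $H$ and $G$ are functions on $T^\vee X$ and $H$ is $\sigma$-invariant, then
$J^*\{H,G\}=\{J^*H,J^*G\}$.
\end{lemma}
\begin{proof}
The map $J$ is \'etale over the fixed locus $(T^\vee X)^\sigma$, and it pulls
back the Liouville form to the Liouville form. The Hamiltonian vector field of
$H$ is $\sigma$-invariant, hence tangent to the fixed locus. Its lift to
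$T^\vee X'$ is therefore the Hamiltonian vector field of $J^*H$. Apply it to
$J^*G$.
\end{proof}

\section{Higher-rank Prym varieties}\label{pryms}

From now on $p:\cCt\to\cC$ is an \'etale double cover of families of smooth,
connected, projective curves over a smooth connected variety $S$. Its
involution is $\sigma$, and $p_*\cO_{\cCt}=\cO_\cC\oplus\Delta$. The fibres of
$\cC$ have genus $g\geq2$, and we fix $r\geq2$ with $(g,r)\neq(2,2)$. The
fibres of $\cCt$ have genus $2g-1\geq3$. We let $\cM$, $\cL$ and $\kappa$ be
as in Theorem \ref{hitchin} for the family $\cCt$. When $S$ is a point we
write $\Ct\to C$.

\subsection{Anti-invariant bundles}\label{setup}
We recall the set-up of \cite{Zel17,Zel19,Zel22}. Fix a sign, which must be
$+$ if $r$ is odd. Let $\fN\to S$ be the stack of triples $(E,\psi,\omega)$,
where $E$ is a bundle of rank $r$ on $\cCt$ and
\[
\psi:E\xrightarrow{\ \sim\ }\sigma^*E^\vee,\qquad
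\omega:\det E\xrightarrow{\ \sim\ }\cO,\qquad
{}^t(\sigma^*\psi)=\pm\psi,\qquad\det\psi=1 .
\]
Wherever the cover splits, a triple is just an $\SL_r$-bundle on one of the
two sheets. So $\fN$ is the stack of torsors under a form of $\SL_r$ over
$\cC$. The adjoint bundle $\fg$ of a triple is a bundle on $\cC$ with
$p^*\fg=\End^0(E)$.

Let $\fN^s\subset\fN$ be the open substack where the bundle $E$ is stable. It
is a gerbe over its coarse moduli space $\cN$, which is smooth over $S$. This
is the space denoted $\cN^{\pm,s}_{\SL_r}$ in \cite{BBMP24}. We also write
$\sigma$ for the involution $E\mapsto\sigma^*E^\vee$ of $\cM$. The forgetful
map $\iota:\cN\to\cM$ lands in the fixed locus $\cM^\sigma$. At a point of
$\cN$, the decomposition
\begin{equation}\label{split}
H^1(\Ct,\End^0(E))=H^1(C,\fg)\oplus H^1(C,\fg\otimes\Delta)
\end{equation}
is that of $\iota^*T_{\cM/S}$ into its invariant and anti-invariant parts, and
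the first summand is $T_{\cN/S}$. Thus $\cN\to\cM^\sigma$ is \'etale. We let
$\cP$ be the Pfaffian line bundle on $\cN$ \cite[\S4.3]{Zel17}. All we use
about it is that $\cP^2\cong\iota^*\cL$ locally on $S$.

\begin{theorem}\label{stacks} Let $S$ be a point.
\begin{enumerate}[(a)]
\item \textup{(\cite[Proposition 1]{Hei})} The torsors under a smooth affine
group scheme over $C$ form a smooth algebraic stack, locally of finite type.
Its dimension at a torsor with adjoint bundle $\fh$ is $-\chi(C,\fh)$.
\item \textup{(\cite[Theorem 2]{Hei})} The stack $\fN$ is connected.
\item \textup{(\cite[\S4]{Zel19}, \cite[Theorem 8.1]{AHH})} The semistable
locus $\fN^{ss}$, an open substack of finite type containing $\fN^s$, has a
proper good moduli space.
\end{enumerate}
\end{theorem}

\subsection{The non-stable locus}
We use the familiar dimension count for reductions of structure group, cf.\
\cite[Theorem II.6]{Fal}.

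\begin{lemma}\label{codim}
Let $S$ be a point. The codimension of $\fN\setminus\fN^s$ in $\fN$ is at
least $3$ if $r\geq3$, and at least $2$ if $r=2$.
\end{lemma}
\begin{proof}
Suppose that $E$ is not stable. Among its non-zero subbundles of non-negative
degree, choose one, $F$, of minimal rank $s$. Then $s<r$, and $F$ is stable of
slope $\mu\geq0$. Let $F^\perp$ be the kernel of the surjection
$E\to\sigma^*F^\vee$ induced by $\psi$. By stability, the map
$F\to\sigma^*F^\vee$ is zero or an isomorphism. So either $F\subset F^\perp$
or $E=F\oplus F^\perp$.

Where the cover splits, $(E,\psi,\omega,F)$ is an $\SL_r$-bundle on one sheet
with two subbundles of ranks $s$ and $r-s$, which are nested or complementary.
For given $s$, the quadruples of either kind are thus the torsors under a form
of a parabolic or a Levi subgroup of $\SL_r$. The adjoint bundle
$\fh\subset\fg$ consists of the endomorphisms preserving $F$ and $F^\perp$.
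Forgetting $F$ is a representable map to $\fN$. By Theorem \ref{stacks}(a),
the quadruples of given kind, $s$ and $\mu$ have image of codimension at least
\[
-\chi(C,\fg/\fh)=(g-1)\rk(\fg/\fh)-\deg(\fg/\fh).
\]
In the nested case $2s\leq r$, and $p^*(\fg/\fh)$ has a filtration with graded
pieces
\[
\Hom(F,F^\perp/F),\qquad\Hom(F^\perp/F,E/F^\perp),\qquad\Hom(F,E/F^\perp).
\]
These have degree at most $0$, because $F^\perp/F$ has degree $0$ and
$E/F^\perp$ has slope $-\mu$. Their total rank is $s^2+2s(r-2s)$. In the
complementary case $p^*(\fg/\fh)=\Hom(F,F^\perp)\oplus\Hom(F^\perp,F)$ has
degree $0$ and rank $2s(r-s)$. If $r\geq3$, both ranks are at least $3$. If
$r=2$, they are positive and $g-1\geq2$.
\end{proof}

\begin{corollary}\label{functions}
One has $\pi_*\cO_\cN=\cO_S$, and $\pi_*\cP^k$ is coherent for every $k$.
\end{corollary}
\begin{proof}
First let $S$ be a point. By Lemma \ref{codim} and Theorem \ref{stacks}, $\cN$
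is non-empty and irreducible, and the direct image of $\cP^k$ under
$\fN^s\subset\fN^{ss}$ is coherent. Its further direct image on the proper
good moduli space is coherent by \cite[Theorem 4.16(x)]{Alp}. So
$H^0(\cN,\cP^k)$ is finite-dimensional. For $k=0$ it is also a domain, hence
equal to $\CC$.

For general $S$ we may work \'etale-locally, and assume that $S$ is affine and
that $\cN\to S$ has a section $z$. A function $f$ on $\cN$ is constant on the
fibres, so $f=\pi^*z^*f$. Next, the $\cO(S)$-module $V=H^0(\cN,\cP^k)$ has
finite rank, by the first paragraph applied over the field
$\overline{\CC(S)}$, which is abstractly isomorphic to $\CC$. Let $V_m$ be the
kernel of the map from $V$ to the finite projective module of $m$-jets along
$z$. The $V_m$ form a decreasing chain of saturated submodules with zero
intersection. As the rank is finite, some $V_m$ vanishes. Hence $V$ is
finitely generated.
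\end{proof}

\subsection{The canonical bundle}
The next argument follows \cite[\S3.2]{BBMP24}. We need its conclusion only up
to torsion.

\begin{lemma}\label{canonical}
\'Etale-locally on $S$, the line bundle $K_{\cN/S}\otimes\cP^{2r}$ is torsion.
\end{lemma}
\begin{proof}
Scalars act trivially on $\fg$, so there is a universal adjoint bundle $\fg$
on $\cC\times_S\cN$. For a line bundle $A$ on $\cC$, put
$\lambda(A)=\det R\pr_{\cN*}(\fg\otimes A)$. Stable bundles have no trace-free
endomorphisms, so \eqref{split} gives
\[
K_{\cN/S}=\lambda(\cO),\qquad
\iota^*K_{\cM/S}=\lambda(\cO)\otimes\lambda(\Delta).
\]
If $x$ is a section of $\cC\to S$, then
$\lambda(A)\cong\lambda(A(-x))\otimes\det x^*(\fg\otimes A)$. The last factor
is torsion locally on $S$, since the trace form makes $\fg$ self-dual.
\'Etale-locally on $S$, we can write $\Delta$ as the line bundle of an integer
combination of sections. So $\lambda(\Delta)$ and $\lambda(\cO)$ agree up to
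torsion. Hence $K_{\cN/S}^2$ agrees up to torsion with
$\iota^*K_{\cM/S}\cong\iota^*\cL^{-2r}\cong\cP^{-4r}$.
\end{proof}

\section{The anti-invariant Hecke correspondence}\label{hecke}

We adapt the method of Narasimhan and Ramanan \cite{NR}, modifying a bundle at
a point $x$ and, dually, at $\sigma x$. On the stack both legs of the
correspondence are projective bundles, and the stability of the modified
bundle does not matter.

\subsection{The correspondence}
Let $S$ be a point, and let $\cE$ be the universal bundle on $\Ct\times\fN$.
Let
\[
a:\fH\longrightarrow\Ct\times\fN
\]
be the projective bundle of hyperplanes $W\subset E_x$. To a point of $\fH$ we
attach a bundle $E'$ that agrees with $E$ away from $x$ and $\sigma x$. Near
$x$, it is the sheaf of sections of $E$ whose value at $x$ lies in $W$. Near
$\sigma x$, it is the unique lattice for which $\psi$ extends to an
isomorphism $\psi':E'\to\sigma^*E'^\vee$. Since $\sigma$ has no fixed points,
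the two prescriptions never interfere, and the construction works in families.
The trivialization $\omega$ extends to $\omega':\det E'\cong\cO(\sigma x-x)$.
We obtain a map over $\Ct$,
\[
b:\fH\longrightarrow\fN',
\]
where $\fN'$ is the algebraic stack of all $(x,E',\psi',\omega')$ of this
shape that satisfy ${}^t(\sigma^*\psi')=\pm\psi'$ and $\det\psi'=1$.

Put $\Lambda=\ker(E'_x\to E_x)$, a line in $E'_x$. Near $x$ we recover $E$ as
the sheaf of sections of $E'(x)$ with polar part in
$\Lambda\otimes\cO(x)|_x=\Lambda\otimes T_x\Ct$. Near $\sigma x$ we recover it
by duality. This recipe applies to any point of $\fN'$ and any line in $E'_x$.
So $b$ is the projective bundle of lines $\Lambda\subset E'_x$, and on $\fH$
we have
\[
W=E'_x/\Lambda,\qquad E_x/W=\Lambda\otimes T_\Ct .
\]
Here and below we omit pull-backs from $\Ct$. The relative tangent bundles are
$T_a=\Hom(W,E_x/W)$ and $T_b=\Hom(\Lambda,E'_x/\Lambda)$. Therefore
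\begin{equation}\label{duality}
T_a\cong\Omega^1_b\otimes T_\Ct .
\end{equation}

\begin{lemma}\label{vanishing}
One has $H^1(\Ct\times\fN,\End^0(\cE))=0$.
\end{lemma}
\begin{proof}
The cohomology of projective space gives $Ra_*T_a=\End^0(\cE)$ and
$Rb_*\Omega^1_b=\cO[-1]$, as well as $a_*\cO=\cO$ and $b_*\cO=\cO$. With
\eqref{duality} we get
\begin{align*}
H^1(\Ct\times\fN,\End^0(\cE))
&=H^1(\fH,\Omega^1_b\otimes T_\Ct)=H^0(\fN',T_\Ct)\\
&=H^0(\fH,T_\Ct)=H^0(\Ct\times\fN,T_\Ct).
\end{align*}
The last group vanishes, because $\Ct$ has no non-zero vector fields.
\end{proof}

\subsection{Vector fields}
Now let $S$ be arbitrary again.

\begin{proposition}\label{rigid}
One has $\pi_*T_{\cN/S}=0$, and $\pi_*\cD^{(1)}_{\cN/S}(\cP^k)=\cO_S$ for
every $k$.
\end{proposition}
\begin{proof}
The second assertion follows from the first and Corollary \ref{functions}, by
taking symbols. A vertical vector field vanishes if it vanishes on each fibre,
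so for the first we may take $S$ to be a point.

Let $r\geq3$. Along $\Ct\times\fN^s\to\fN^s$, the bundle $\End^0(\cE)$ has
zero direct image, and its first direct image is the pull-back of $T_\cM$. By
\eqref{split} and the Leray spectral sequence,
\[
H^0(\cN,T_\cN)\subset H^0(\cN,\iota^*T_\cM)=H^1(\Ct\times\fN^s,\End^0(\cE)).
\]
The inclusion $j:\Ct\times\fN^s\to\Ct\times\fN$ of smooth stacks has
complement of codimension at least $3$, by Lemma \ref{codim}. So $j_*j^*V=V$
and $R^1j_*j^*V=0$ for every vector bundle $V$, by the vanishing of local
cohomology below the codimension on a smooth atlas. The group on the right is
therefore that of Lemma \ref{vanishing}, which is zero.

The case $r=2$, where $g\geq3$, is classical. Here $\omega$ identifies
$E^\vee$ with $E$, and turns $\psi$ into an isomorphism $\phi:E\to\sigma^*E$
of determinant $1$ with $\sigma^*\phi\circ\phi=\mp1$. So $\phi$ or
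$\sqrt{-1}\,\phi$ is a descent datum, and $\fN$ is the stack of rank-two
bundles on $C$ with determinant $\cO_C$ or $\Delta$ respectively. Tensoring
with a square root of $\Delta$ identifies these two stacks. A bundle on $C$ is
stable if its pull-back is. Hence $\cN$ is open in the moduli space of stable
rank-two bundles on $C$ with trivial determinant, and its complement has
codimension at least $2$ by Lemma \ref{codim}. We conclude by Hartogs's
theorem and Theorem \ref{hitchin}(b), applied to $C$.
\end{proof}

\section{The Prym--Hitchin connection}\label{connection}

\subsection{Existence and uniqueness}
Let $p_\sigma:\iota^*T_{\cM/S}\to T_{\cN/S}$ be the projection onto the
invariant summand in \eqref{split}.

\begin{definition}[{\cite[Definition 5.1.1]{BBMP24}}]
The \emph{Prym--Hitchin symbol} is
$\rho^{\PH}=\Sym^2p_\sigma\circ\iota^*\circ\rho^{\Hit}$.
\end{definition}

In other words, $\rho^{\PH}(v)$ is the restriction of the quadratic form
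$\rho^{\Hit}(v)$ to the $\sigma$-invariant covectors.

\begin{theorem}\label{existence}
Let $g,r\geq2$ with $(g,r)\neq(2,2)$, and let $k\neq-r$ be an integer. There
is a unique projective heat operator on $\cP^k$ with symbol
\[
\rho=\frac{2}{r+k}\,\rho^{\PH}\circ\kappa .
\]
It induces a projective connection on $\pi_*\cP^k$, and this sheaf is locally
free of finite rank.
\end{theorem}
\begin{proof}
Two heat operators for the same vector field and with the same symbol differ
by a section of $\pi_*\cD^{(1)}_{\cN/S}(\cP^k)$. This sheaf is $\cO_S$ by
Proposition \ref{rigid}, which proves uniqueness, also after any \'etale base
change. By descent, existence may then be checked \'etale-locally on $S$. So we
take $S$ as in Section \ref{hamiltonians}, with $\cP^2\cong\iota^*\cL$. By
Theorem \ref{hitchin}(a) and Lemma \ref{canonical}, we may also assume that
$\sigma^*\cL\cong\cL$, and that both $(\cM,\cL)$ and $(\cN,\cP)$ satisfy
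\eqref{torsion}, with $r$ the rank. Let $X$ and $X'$ be their $\GG_m$-bundles,
with Euler fields $e$ and $e'$.

\emph{The involution on $X$.} An isomorphism $\sigma^*\cL\cong\cL$ pulls back
to an automorphism of $\iota^*\cL$, which is a unit on $S$ by Corollary
\ref{functions}. Rescale the isomorphism so that this unit is $1$. We get a
$\GG_m$-equivariant lift of $\sigma$ to $X$ that fixes the fibres over
$\iota(\cN)$ pointwise. Its square is a unit on $\cM$, which comes from $S$
and equals $1$ along $\iota(\cN)$. So the lift is an involution, again denoted
by $\sigma$. The isomorphism $\cP^2\cong\iota^*\cL$ gives an \'etale squaring
map
\[
u:X'\longrightarrow X^\sigma,\qquad u(\lambda z)=\lambda^2u(z)
\quad(\lambda\in\GG_m).
\]
The associated map $J:T^\vee X'\to T^\vee X$ satisfies $J^*t_l=t_l$ and
$J^*e=\frac12e'$.

\emph{Hamiltonians for $\cM$.} Apply Proposition \ref{dictionary}(b) to
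Hitchin's heat operators on $\cL$. This gives Hamiltonians $H_i$ for
$\partial_i$ with
\[
\overline{H_i}=\rho^{\Hit}(\kappa(\partial_i)).
\]
The right-hand side is $\sigma$-invariant. Indeed, $\sigma$ sends the covector
$(E,\Phi)$ to $(\sigma^*E^\vee,-\sigma^*\,{}^t\Phi)$, and so sends
$\tr\Phi^2$ to $\sigma^*\tr\Phi^2$, while $\kappa(\partial_i)$ is invariant
under every automorphism of $\cCt$ over $S$. Since $\sigma$ also preserves $e$
and the $t_l$, we may replace $H_i$ by $\frac12(H_i+\sigma^*H_i)$. From now on
$H_i$ is $\sigma$-invariant.

\emph{Restriction to $\cN$.} Put
\[
H_i'=2\,J^*H_i .
\]
This is a $\GG_m$-invariant, fibrewise quadratic function on $T^\vee X'$. By
Lemma \ref{fixed},
\[
\{H'_i,t_l\}=2\,J^*\{H_i,t_l\}=\delta_{il}\,e',
\]
so $H_i'$ is a Hamiltonian for $\partial_i$. The map $J$ takes the pull-back
of a covector on $\cN$ to the pull-back of its $\sigma$-invariant extension to
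$\cM$. Hence $\overline{H'_i}=2\rho^{\PH}(\kappa(\partial_i))$. By Proposition
\ref{dictionary}(a), the operators
\begin{equation}\label{formula}
D_i=\frac{1}{r+k}\,Q_k(H_i')
\end{equation}
form a projective heat operator on $\cP^k$ with symbol $\rho$.

Finally, $\pi_*\cP^k$ is coherent by Corollary \ref{functions}, and locally
the $D_i$ define a connection on it. So it is locally free.
\end{proof}

\subsection{Flatness}
The commutation relations restrict along with the Hamiltonians.

\begin{theorem}\label{flat}
The projective connection of Theorem \ref{existence} is flat.
\end{theorem}
\begin{proof}
The question is \'etale-local on $S$, so we keep the notation of the previous
proof. By Proposition \ref{dictionary}(a), for each $\ell\geq1$ the operators
$\frac1{r+\ell}Q_\ell(H_i)$ form a projective heat operator on $\cL^\ell$ with
symbol $\frac1{r+\ell}\rho^{\Hit}\circ\kappa$. By Theorem \ref{hitchin}(c) it
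is Hitchin's, and its connection is flat. Proposition \ref{curvature}(a) now
gives $\{H_i,H_j\}=c_{ij}\,e^3$ with $c_{ij}\in\cO(S)$. By Lemma \ref{fixed},
\[
\{H'_i,H'_j\}=4\,J^*\{H_i,H_j\}=\tfrac12c_{ij}\,(e')^3 .
\]
So by Proposition \ref{curvature}(b), the commutator $[D_i,D_j]$ of the
operators \eqref{formula} is a section of $\pi_*\cD^{(1)}_{\cN/S}(\cP^k)$. By
Proposition \ref{rigid} it is a function on $S$.
\end{proof}

\end{document}
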